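# On the Capacity of Doubly Correlated Rician MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract—**Shin, Win, Lee, and Chiani expressed the characteristic function (CF) of the capacity of a doubly correlated Rayleigh multiple-input multiple-output (MIMO) channel as a determinant. We determine how far this result extends when a line-of-sight (LOS) component is added. First, we express the CF as an $r^2$-fold contour integral of a determinant. The formula covers their channel ($r=0$) and every one-sided correlated Rician channel with an LOS matrix of rank $r$. Second, we express the ergodic capacity as a single real integral for an *arbitrary* LOS matrix and *arbitrary* correlation on both sides. Both formulas are exact for all antenna numbers and signal-to-noise ratios (SNRs). Third, we show that the restrictions that remain are essential. Evaluating the CF is #P-hard with two-sided correlation and a rank-one LOS matrix, and also with one-sided correlation and unrestricted rank. Evaluating the ergodic capacity is #P-hard for general non-Kronecker covariance.

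## I. Introduction

The spectral efficiency of a MIMO link [1], [2] is shaped by spatial correlation and by the presence of an LOS path. The standard model with both features is the doubly correlated (Kronecker) Rician channel. Its capacity is a random variable whose mean is the ergodic capacity and whose CF determines the outage probability.

Determinant formulas for the CF are known when one of the two features is absent. For Rayleigh fading, one-sided correlation was treated in [3]. Two-sided correlation was treated by Shin *et al.* [4, Theorem 1] and in [5], [6], and repeated eigenvalues are handled in [6], [7]. Uncorrelated Rician fading was treated in [6], [8]. When both features are present, the literature offers series in invariant polynomials [9], bounds [10], and large-system approximations [11], [12]; see [13] for a recent overview. To our knowledge, even the ergodic capacity has had no closed form for general antenna numbers.

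This paper makes three contributions.

- We extend the determinant representation of [4] to channels with an LOS component (Theorem 1). With one-sided correlation and a rank-one LOS matrix, one contour integral suffices.
- We obtain the ergodic capacity of every doubly correlated Rician channel as a one-dimensional integral of an explicit function (Theorem 2).
- We prove that, unless $\mathrm{FP}=\#\mathrm P$, the CF of that channel has no formula that can be evaluated in polynomial time, even for a single LOS ray (Theorem 3). The full Rician analogue of [4, Theorem 1] is therefore impossible under this standard assumption.

Several of our tools come from earlier work. Character expansions were applied to MIMO capacity in [6], and contour integrals were used for uncorrelated Wishart matrices with rank-one mean in [14]. Averaging a ratio of determinants is the idea of the supersymmetry method, applied to zero-mean doubly correlated Wishart matrices in [15]. The form of Theorem 2 was suggested by that method and by the triangular integrals of [16]. Diffusion equations and dualities for averaged determinants appear in [17], [18]. Permanents were connected with capacity bounds for non-Kronecker channels in [19].

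Section II fixes the model. Section III gives the exact formulas, and Section IV gives the hardness results. Section V works out examples, and Section VI concludes. The longer proofs are in the appendices.

We write $\jmath=\sqrt{-1}$, $\dagger$ for the conjugate transpose, $\|\cdot\|$ for the spectral norm, and $\operatorname{adj}$ for the adjugate. The rising factorial is $(x)_k$, and $\Delta(z)=\prod_{i<j}(z_j-z_i)$. A *standard Gaussian* matrix has independent $\mathcal{CN}(0,1)$ entries. Integrals over $U(d)$ and over its dilate $\rho U(d)$ use Haar probability measure.

## II. Preliminaries: Definitions and Models

### A. Identities for Complex Random Matrices

For a partition $\lambda$, let $s_\lambda$ be the Schur polynomial, $\mathrm{hk}(\lambda)$ the product of hook lengths, and $[d]_\lambda=\prod_i(d-i+1)_{\lambda_i}$. For matrices of order $d$ [6], [20],

$$
e^{\operatorname{tr}K}=\sum_\lambda\frac{s_\lambda(K)}{\mathrm{hk}(\lambda)},\qquad
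s_\lambda(I_d)=\frac{[d]_\lambda}{\mathrm{hk}(\lambda)},\qquad
\int_{U(d)}s_\lambda(KU)s_\mu(U^{-1}K')\,dU=\delta_{\lambda\mu}\frac{s_\lambda(KK')}{s_\lambda(I_d)}. \tag{1}
$$

For $K>0$ of order $m$ and $\nu>m-1$, the complex multivariate gamma integral is [20]

$$
(\det K)^{-\nu}=\frac1{\tilde\Gamma_m(\nu)}\int_{T>0}(\det T)^{\nu-m}e^{-\operatorname{tr}TK}\,dT. \tag{2}
$$

For diagonal $\beta,t$ with distinct entries, the Harish-Chandra–Itzykson–Zuber (HCIZ) formula [21] states that $\int_{U(m)}e^{-\operatorname{tr}\beta UtU^\dagger}dU$ is a constant multiple of $\det[e^{-\beta_jt_l}]/(\Delta(\beta)\Delta(t))$.

Let $Q$ be $k\times k$ standard Gaussian. If $\Psi$ is a polynomial in $Q,Q^\dagger$ that is invariant under unitary conjugation, the Schur decomposition gives [22, Sec. 6.3]

$$
\mathbb E\,\Psi(Q)=\frac{1}{1!\,2!\cdots k!}\,\mathbb E\big\{|\Delta(\zeta)|^2\,\Psi(\operatorname{diag}\zeta+T)\big\}. \tag{3}
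$$

Here $T$ is strictly upper triangular, and the $\zeta_i$ and $T_{ij}$, $i<j$, are independent $\mathcal{CN}(0,1)$ variables.

### B. Channel Model and Capacity Random Variable

There are $m$ transmit and $n$ receive antennas, and the receiver knows the channel. Let $\bar H$ be the LOS matrix, $\Psi_{\rm R}$ and $\Psi_{\rm T}$ the correlation matrices, and $\eta$ the SNR. With equal power allocation, put $M=\sqrt{\eta/m}\,\bar H$, $A=(\eta/m)\Psi_{\rm R}>0$, and $B=\Psi_{\rm T}>0$. The normalized channel and its capacity in nats/s/Hz are

$$
H=M+A^{1/2}GB^{1/2},\qquad C=\ln\det(I_m+H^\dagger H), \tag{4}
$$

where $G$ is $n\times m$ standard Gaussian. Any other positive-definite input covariance can be absorbed into $M$ and $B$.

Let $\Phi(s)=\mathbb E\,e^{sC}$, so that the CF is $\Phi(\jmath\omega)$. Replacing $H$ by $H^\dagger$ does not change $C$. Hence one-sided correlation may always be taken to mean $B=I_m$.

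## III. Capacity Statistics

### A. Characteristic Function

To treat the Rayleigh and one-sided Rician cases together, consider

$$
H=A^{1/2}(G+LV)B^{1/2}. \tag{5}
$$

Here $L\in\mathbb C^{n\times r}$ is fixed and $0\le r\le m$. The matrix $V$ is uniformly distributed over the $r\times m$ matrices with orthonormal rows, independently of $G$.

Let $\beta_1,\dots,\beta_m$ be the eigenvalues of $B^{-1}$, repetitions allowed. Define

$$
e_j(x)=\frac1{2\pi\jmath}\oint\frac{e^{-xz}\,dz}{(z-\beta_1)\cdots(z-\beta_j)},\qquad
p_W(x)=\det\big(I_n+xA-LW^{-1}L^\dagger\big),
$$

where the contour encloses all the $\beta_l$. Thus $e_j(x)$ is a divided difference of $e^{-xz}$.

**Theorem 1.** *For the channel (5), any $\rho>\|L\|^2$, and $\operatorname{Re}s<1$,*

$$
\Phi(s)=\gamma\,e^{-\operatorname{tr}L^\dagger L}(\det B)^s\int_{\rho U(r)}(\det W)^{r-m}e^{\operatorname{tr}W}\det\Lambda(s,W)\,dW, \tag{6}
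$$

*where $\gamma=\prod_{i=1}^r (m-i)!/(r-i)!$ and $\Lambda$ is the $m\times m$ matrix with entries*

$$
\Lambda_{ij}(s,W)=\frac{(-1)^i}{\Gamma(1-s)}\int_0^\infty x^{-s}\,\frac{d^i}{dx^i}\!\left[\frac{e_j(x)}{p_W(x)}\right]dx. \tag{7}
$$

*Proof:* See Appendix A. ∎

For $r=0$ there is no integral over $W$. Then (6) is the CF of [4, Theorem 1], in a form that needs no distinct eigenvalues. For $r\ge1$ we obtain the following.

**Corollary 1.** *In (4), let $B=I_m$ and let $M$ be any fixed matrix of rank $r$. Write $A^{-1/2}M=LV_0$, where $V_0$ has $r$ orthonormal rows. Then (6) holds with $e_j(x)=(-x)^{j-1}e^{-x}/(j-1)!$. In particular, for $r=1$,*

$$
\Phi(s)=\frac{(m-1)!\,e^{-\|L\|^2}}{2\pi\jmath}\oint_{|w|=\rho}w^{-m}e^w\det\Lambda(s,w)\,dw .
$$

*Proof:* Multiplying $H$ on the right by a unitary matrix does not change $C$. When $B=I_m$, the law of $C$ is therefore the same for every fixed $V$. ∎

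All moments and cumulants of these channels follow by differentiating (6) at $s=0$.

### B. Ergodic Capacity

We return to (4) with no restriction on $M$, $A$, or $B$. Let $\hat A=A\oplus0_m$ and $\hat B=0_n\oplus B$, and define

$$
Z(x,y)=\begin{pmatrix}I_n+xA&M\\-M^\dagger&I_m+yB\end{pmatrix},\qquad
S(x)=B^{-1/2}\big(I_m+M^\dagger(I_n+xA)^{-1}M\big)B^{-1/2}.
$$

Taking a Schur complement gives

$$
\det Z(x,y)=\det(I_n+xA)\,\det B\,\det\big(yI_m+S(x)\big). \tag{8}
$$

With $a=Z^{-1}\hat A$ and $b=Z^{-1}\hat B$, define rational functions $f_{ij}(x,y)$ and $g_{ij}(x,y)$ by

$$
F=\det(I+ua+vb)=\sum_{i,j}f_{ij}u^iv^j,\qquad
F_1=\operatorname{tr}\{\operatorname{adj}(I+ua+vb)\,ab\}=\sum_{i,j}g_{ij}u^iv^j. \tag{9}
$$

Since $a$ has rank $n$ and $b$ has rank $m$, these coefficients vanish for $i>n$ or $j>m$.

Averaging over the fading is a heat flow in $M$, with generator

$$
\mathcal L\phi(M)=\tfrac12\,\mathbb E\,\frac{d^2}{d\epsilon^2}\phi\big(M+\epsilon A^{1/2}GB^{1/2}\big)\Big|_{\epsilon=0}.
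$$

The key fact is that the modified generator $\mathcal K=\mathcal L+\partial_x\partial_y$ acts *nilpotently* on $\ln\det Z$. Its flow is therefore a polynomial in time, which can be written down.

**Lemma 1.** *The function*

$$
K_t=\ln\frac{\det(yI+S(x))}{\det(yI+B^{-1})}+\sum_{i=1}^n\sum_{j=1}^m t^{i+j-1}\,\partial_y^{i-1}\partial_x^{j-1}\big(f_{ij}+t\,g_{ij}\big) \tag{10}
$$

*satisfies $\partial_tK_t=\mathcal KK_t$.*

*Proof:* See Appendix B. ∎

Removing the extra term $\partial_x\partial_y$ costs one integration. To state the result, define the polynomials

$$
h_{ij}(x,y)=e^{-xy}(-\partial_x)^j(-\partial_y)^ie^{xy}=(-1)^{i+j}\sum_{l=0}^{\min(i,j)}l!\binom il\binom jl x^{i-l}y^{j-l}.
$$

**Theorem 2.** *For every $M\in\mathbb C^{n\times m}$, $A>0$, and $B>0$, the ergodic capacity of (4) is*

$$
\mathbb E\,C=\int_0^\infty\Bigg\{\frac{\operatorname{tr}\big(e^{-xB^{-1}}-e^{-xS(x)}\big)}{x}
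+\sum_{i=1}^n\sum_{j=1}^m\operatorname{Res}_y\Big[e^{xy}\,h_{i-1,j-1}\,(f_{ij}+g_{ij})\Big]\Bigg\}\,dx. \tag{11}
$$

*Here $\operatorname{Res}_y$ is the sum of the residues in $y$, which lie at the eigenvalues of $-S(x)$.*

*Proof:* See Appendix B. ∎

The integrand is built from matrices of order at most $n+m$ and decays exponentially. No relation between $M$ and the eigenvectors of $A$ or $B$ is required.

## IV. Effect of Correlation on Tractability

At a positive integer $s$, the hypergeometric entries of the determinant in [4] are polynomials in the correlation eigenvalues. A formula of the same kind for (4) would make $\Phi(s)$ easy to compute. The next theorem rules this out unless $\mathrm{FP}=\#\mathrm P$.

In its statement, input matrices have rational real and imaginary parts, and the integers $\omega,\ell,k$ are given in unary.

**Theorem 3.** *Each of the following tasks is #P-hard under polynomial-time Turing reductions.*

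*(a) Given $A>0$, $B>0$, and $M$ of rank at most one, compute $\Phi(\jmath\omega)$ to within $2^{-\ell}$.*

*(b) Given $A>0$ and an arbitrary $M$, with $B=I_m$, compute $\Phi(\jmath\omega)$ to within $2^{-\ell}$.*

*(c) Given the covariance matrix of the entries of a zero-mean circular Gaussian $H$, compute $\mathbb E\,C$ to within $2^{-\ell}$.*

*In cases (a) and (b), computing the rational number $\Phi(k)$ for a positive integer $k$ is also #P-hard.*

*Proof:* See Appendix C. ∎

Parts (a) and (b) show that neither hypothesis of Corollary 1, one-sided correlation or bounded rank, can be dropped from a polynomial-time formula. Part (c) shows the same for the Kronecker hypothesis in Theorem 2. Table I summarizes the situation. These are worst-case statements about exact or high-precision evaluation, and they do not preclude coarse approximation by simulation.

**Table I.** The CF of the capacity. Theorem 2 gives the ergodic capacity in all nine cases.

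| LOS matrix | No correlation | One-sided | Two-sided |
|---|---|---|---|
| Zero | determinant [3] | determinant [3] | determinant [4]–[6] |
| Fixed rank $r\ge1$ | determinant [8] | Corollary 1 | #P-hard |
| Arbitrary | determinant [8] | #P-hard | #P-hard |

## V. Examples

### A. One Transmit Antenna

Let $m=1$ and $B=1$, and put $p(x)=\det(I+xA)$. Then $g_{i1}=0$. Taylor's formula gives $\sum_i h_{i-1,0}f_{i1}=(p(x)-1)/(x\det Z)$. Hence (11) becomes

$$
\mathbb E\,C=\int_0^\infty\frac{e^{-x}}x\left(1-\frac{e^{-xM^\dagger(I+xA)^{-1}M}}{\det(I+xA)}\right)dx .
$$

This agrees with the average of the identity $\ln(1+q)=\int_0^\infty e^{-x}(1-e^{-xq})\,dx/x$ at $q=\|H\|^2$.

### B. A $2\times2$ Channel with Weak LOS

Let $A=B=I_2$ and $M=\operatorname{diag}(\sqrt\varepsilon,0)$. Put $\xi=(1+x)^{-1}$, $\chi=(1+y)^{-1}$, and $J=\int_0^\infty\xi e^{-x}dx\approx0.5963$. Then

$$
\sum_{i,j}h_{i-1,j-1}(f_{ij}+g_{ij})=(\xi+\xi^2)(\chi+\chi^2)+\xi^2\chi^2-\varepsilon\big(\xi^2\chi^3+\xi^3\chi^2+3\xi^3\chi^3\big)+O(\varepsilon^2),
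$$

where $g_{11}$ contributes $-\varepsilon\xi^3\chi^3$. The trace term in (11) contributes $\varepsilon J+O(\varepsilon^2)$. Altogether,

$$
\mathbb E\,C=3J+\big(1-\tfrac54J\big)\varepsilon+O(\varepsilon^2).
$$

As a check, the Rayleigh eigenvalue intensity is $(2-2\lambda+\lambda^2)e^{-\lambda}$ [2]. Integrating it against $\ln(1+\lambda)$ gives $3J$. Expanding the Rician density in $\varepsilon$ shows that the first-order coefficient is the integral of this intensity against $\lambda/(4(1+\lambda))$, which is $1-\frac54J$.

## VI. Conclusions

The determinant representation of [4] survives the addition of an LOS component of bounded rank when correlation is one-sided. In the other correlated Rician cases, evaluating the CF is #P-hard. The ergodic capacity behaves differently: it is a single explicit integral for every Kronecker Rician channel. We have not obtained a comparable formula for the variance, or for other cumulants of fixed order, in the general case. Theorem 3 does not exclude one.

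## Appendix A: Proof of Theorem 1

**Lemma 2.** *For $Y\in\mathbb C^{r\times m}$ and $\rho>0$,*

$$
\mathbb E_V\,e^{2\operatorname{Re}\operatorname{tr}V^\dagger Y}=\gamma\int_{\rho U(r)}(\det W)^{r-m}e^{\operatorname{tr}W+\operatorname{tr}W^{-1}YY^\dagger}dW .
$$

*Proof:* Put $K=YY^\dagger$, which by continuity may be assumed invertible. Complete $V$ to a Haar unitary matrix and pad $Y$ with zero rows. By (1), the left side equals $\sum_\lambda s_\lambda(K)/(\mathrm{hk}(\lambda)[m]_\lambda)$.

On the right side, expand both exponentials by (1). Let $\mu_i=\lambda_i+m-r$ for $i\le r$. Then

$$
(\det W)^{r-m}s_\lambda(W^{-1}K)=(\det K)^{r-m}s_\mu(W^{-1}K).
$$

By orthogonality, the integral equals $\sum_\lambda s_\lambda(K)/(\mathrm{hk}(\lambda)[r]_\mu)$. Finally, $[r]_\mu=\gamma[m]_\lambda$. ∎

*Proof of Theorem 1:* Let $X=G+LV$ and $\Pi_W=I_n-LW^{-1}L^\dagger$. Lemma 2 with $Y=L^\dagger X$ shows that $X$ has density

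$$
\gamma e^{-\operatorname{tr}L^\dagger L}\int_{\rho U(r)}(\det W)^{r-m}e^{\operatorname{tr}W}\,\pi^{-mn}e^{-\operatorname{tr}X^\dagger\Pi_WX}\,dW. \tag{12}
$$

The Hermitian part of $\Pi_W$ is at least $cI$, where $c=1-\|L\|^2/\rho>0$. This justifies the changes in the order of integration below. It also gives $|p_W(x)|\ge c^n$ for $x\ge0$.

Take first $s=-\nu$ with $\nu>m-1$. We have $e^{sC}=(\det B)^s\det(B^{-1}+X^\dagger AX)^{-\nu}$. Apply (2) to the last factor. If $T$ has eigenvalues $t_l$, then

$$
\pi^{-mn}\int e^{-\operatorname{tr}X^\dagger\Pi_WX-\operatorname{tr}TX^\dagger AX}\,dX=\prod_{l=1}^m\frac1{p_W(t_l)} .
$$

Suppose that the $\beta_j$ are distinct. For bounded $\phi$, diagonalizing $T$ and applying the HCIZ and integral Cauchy–Binet formulas gives

$$
\frac1{\tilde\Gamma_m(\nu)}\int_{T>0}(\det T)^{\nu-m}e^{-\operatorname{tr}TB^{-1}}\prod_l\phi(t_l)\,dT
=\frac1{\Delta(\beta)}\det\left[\int_0^\infty\frac{x^{\nu-i}e^{-\beta_jx}\phi(x)}{\Gamma(\nu-i+1)}dx\right]_{i,j=1}^m. \tag{13}
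$$

The normalization is checked with $\phi=1$, when both sides equal $(\det B)^\nu$.

Column operations absorb $1/\Delta(\beta)$ and replace $e^{-\beta_jx}$ by $e_j(x)$. In that form the identity extends by continuity to repeated eigenvalues. Now take $\phi=1/p_W$ and integrate by parts $i$ times in row $i$. The entries become (7), so (12) yields (6) for $s<1-m$.

The derivatives of $e_j/p_W$ decay exponentially, uniformly in $W$. Both sides of (6) are therefore analytic for $\operatorname{Re}s<1$, which completes the proof. ∎

## Appendix B: Proofs of Lemma 1 and Theorem 2

*Proof of Lemma 1:* Begin with two independent matrix variables $Z,Z'$ of order $n+m$, with inverses $R,R'$. Let $\nabla$ be the matrix gradient for which $\operatorname{tr}(V\nabla)$ is the derivative in $Z$ along $V$, and define $\nabla'$ likewise. Put

$$
F=\frac{\det Z'}{\det Z},\qquad \tau(U,V)=\operatorname{tr}(R'URV),\qquad \mathcal C_{U,V}=-\operatorname{tr}(\nabla'U\nabla V).
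$$

For $\sigma=\pm1$, direct differentiation gives

$$
\nabla(\det Z)^\sigma=\sigma(\det Z)^\sigma R,\qquad
\nabla_{ij}\nabla_{kl}(\det Z)^\sigma=(\det Z)^\sigma\big(R_{ij}R_{kl}-\sigma R_{il}R_{kj}\big). \tag{14}
$$

Consequently $\mathcal C_{U,V}F=F\,\tau(U,V)$, and

$$
\begin{aligned}
F^{-1}\mathcal C_{U_1,V_1}\mathcal C_{U_2,V_2}F={}&\tau(U_1,V_1)\tau(U_2,V_2)-\tau(U_1,V_2)\tau(U_2,V_1)\\
&-\operatorname{tr}(R'U_1RV_1R'U_2RV_2)+\operatorname{tr}(R'U_1RV_2R'U_2RV_1).
\end{aligned} \tag{15}
$$

This expression is antisymmetric in $(V_1,V_2)$ and also in $(U_1,U_2)$. We abbreviate $\mathcal C_{\hat A,\hat B}$ to $\mathcal C_{AB}$ and $\tau(\hat A,\hat B)$ to $\tau_{AB}$, and similarly for the other pairs.

Now set $Z=Z(x,y)$ and $Z'=Z(x+u,y+v)$. Then $F$ and $F_1=F\tau_{AB}$ are the functions in (9). A change in $M$ moves $Z$ and $Z'$ together. Computing the covariance of that motion gives

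$$
\mathcal L=-\operatorname{tr}(\nabla'\hat A\nabla'\hat B)-\operatorname{tr}(\nabla\hat A\nabla\hat B)+\mathcal C_{AB}+\mathcal C_{BA}.
$$

By (14), the first two terms act on $F$ as $\partial_u\partial_v-(\partial_x-\partial_u)(\partial_y-\partial_v)$. All the operators have constant coefficients. Hence, on $F$ and on its derivatives,

$$
\mathcal K=\mathcal D+\mathcal C_{AB}+\mathcal C_{BA},\qquad \mathcal D=\partial_x\partial_v+\partial_y\partial_u .
$$

Let $Y=Z'-Z=u\hat A+v\hat B$, so that $R'YR=RYR'=R-R'$. Then

$$
\tau(Y,\hat B)=\tau(\hat B,Y)=\operatorname{tr}\{(R-R')\hat B\}=-\partial_yF/F .
$$

It follows that

$$
\tau_{AB}=\tau_{BA},\qquad uF_1+vF\tau_{BB}=-\partial_yF. \tag{16}
$$

Antisymmetry in (15) gives $\mathcal C_{AB}^2F=0$. With $\Theta=\mathcal C_{AB}\mathcal C_{BA}F$, we therefore have

$$
\mathcal KF=\mathcal DF+2F_1,\qquad \mathcal KF_1=\mathcal DF_1+\Theta. \tag{17}
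$$

To find $\Theta$, take $(U_1,V_1,U_2,V_2)=(Y,\hat B,\hat B,\hat A)$ in (15). By antisymmetry the term $v\hat B$ of $Y$ drops out, leaving

$$
\begin{aligned}
u\Theta/F={}&\operatorname{tr}\{(R-R')\hat B\}\tau_{BA}-\operatorname{tr}\{(R-R')\hat A\}\tau_{BB}\\
&-\operatorname{tr}\{(R-R')\hat BR'\hat BR\hat A\}+\operatorname{tr}\{(R-R')\hat AR'\hat BR\hat B\}.
\end{aligned}
$$

On the other hand, the product rule gives

$$
\begin{aligned}
\partial_x(F\tau_{BB})/F&=-\operatorname{tr}\{(R-R')\hat A\}\tau_{BB}-\operatorname{tr}(R'\hat AR'\hat BR\hat B)-\operatorname{tr}(R'\hat BR\hat AR\hat B),\\
-\partial_y(F\tau_{BA})/F&=\operatorname{tr}\{(R-R')\hat B\}\tau_{BA}+\operatorname{tr}(R'\hat BR'\hat BR\hat A)+\operatorname{tr}(R'\hat BR\hat BR\hat A).
\end{aligned}
$$

By cyclicity of the trace, these two lines add up to $u\Theta/F$. Multiplying by $vF$ and using (16), we obtain

$$
uv\,\Theta=-\partial_x\partial_yF-u\,\partial_xF_1-v\,\partial_yF_1. \tag{18}
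$$

For $i,j\ge1$, put $\hat f_{ij}=\partial_y^{i-1}\partial_x^{j-1}f_{ij}$, and define $\hat g_{ij}$ in the same way. Comparing coefficients in (17) and (18) yields

$$
\begin{aligned}
\mathcal K\hat f_{ij}&=(j+1)\hat f_{i,j+1}+(i+1)\hat f_{i+1,j}+2\hat g_{ij},\\
\mathcal K\hat g_{ij}&=j\,\hat g_{i,j+1}+i\,\hat g_{i+1,j}-\hat f_{i+1,j+1}.
\end{aligned} \tag{19}
$$

By (8), $K_0$ differs from $\ln\det Z$ by a function of $x$ alone and a function of $y$ alone, neither involving $M$. Since $\mathcal L\ln\det Z=\operatorname{tr}a\operatorname{tr}b$, this gives

$$
\mathcal KK_0=\operatorname{tr}a\operatorname{tr}b-\operatorname{tr}ab=\hat f_{11}.
$$

Now collect terms in $\mathcal KK_t$ using (19). The coefficient of $\hat g_{ij}$ is

$$
\big[2+(j-1)+(i-1)\big]t^{i+j-1}=(i+j)t^{i+j-1}.
$$

The coefficient of $\hat f_{ij}$ is

$$
\big[j\mathbf 1_{j\ge2}+i\mathbf 1_{i\ge2}-\mathbf 1_{i,j\ge2}+\mathbf 1_{i=j=1}\big]t^{i+j-2}=(i+j-1)t^{i+j-2}.
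$$

These are the coefficients of $\partial_tK_t$. ∎

*Proof of Theorem 2:* Let $\beta_*=1/\|B\|$. For $x\ge0$, the singularities of $K_t$ in $y$ lie in the interval $[-\|B^{-1}\|(1+\|M\|^2),-\beta_*]$. We take the branch of the logarithm in (10) that vanishes at infinity.

The determinant $\det Z$ has exact degree $m$ in $y$, and the entries of $\operatorname{adj}Z$ have degree at most $m$. Therefore $f_{ij}$ and $g_{ij}$ are $O(y^{-j})$ as $y\to\infty$, and so are their derivatives in $x$ and $M$. In particular, $K_t$ vanishes at $y=\infty$.

For functions $\phi$ of this kind, define

$$
\check\phi(x,w)=\frac1{2\pi\jmath}\oint e^{wy}\phi(x,y)\,dy,
$$

with the contour at distance $\beta_*/2$ from the interval. Then

$$
\int_0^\infty\check\phi(x,w)\,dw=\phi(x,0),\qquad (\partial_y\phi)^{\vee}=-w\check\phi,\qquad
\check K_0=\frac{\operatorname{tr}\big(e^{-wB^{-1}}-e^{-wS(x)}\big)}w. \tag{20}
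$$

On the contour, (8) gives $|\det Z|\ge(\beta_*/2)^m\det B$. Thus $\check K_t$ and each of its derivatives in $t,x,M$ is bounded by $c(1+x+\|M\|)^ce^{-\beta_*w/2}$ for some $c$, uniformly in $0\le t\le1$. It follows that

$$
U(t,M)=\int_0^\infty\check K_t(tw,w)\,dw
$$

is smooth, with derivatives of polynomial growth in $M$. By (20) and Lemma 1,

$$
\partial_tU=\int_0^\infty\big(\partial_tK_t-\partial_x\partial_yK_t\big)^{\vee}(tw,w)\,dw=\mathcal LU,\qquad
U(0,M)=\ln\det(I+M^\dagger M).
$$

Gaussian integration by parts now shows that $\mathbb E\,U(1-\theta,M+\sqrt\theta A^{1/2}GB^{1/2})$ is constant for $\theta\in[0,1]$. Hence $\mathbb E\,C=U(1,M)$.

It remains to remove the derivatives in (10). Write $\mathcal I[\phi]=\int_0^\infty\check\phi(x,x)\,dx$. By (20), $\mathcal I[\partial_y\phi]=-\mathcal I[x\phi]$. If $\phi=O(y^{-2})$, then $\check\phi(0,0)=0$, and integrating $\frac d{dx}\check\phi(x,x)$ gives $\mathcal I[\partial_x\phi]=-\mathcal I[y\phi]$.

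Apply the first rule $i-1$ times and then the second rule $j-1$ times. The decay $O(y^{-j})$ permits every step, and the result is

$$
\mathcal I\big[\partial_y^{i-1}\partial_x^{j-1}(f_{ij}+g_{ij})\big]=\mathcal I\big[h_{i-1,j-1}(f_{ij}+g_{ij})\big].
$$

This proves (11). ∎

## Appendix C: Proof of Theorem 3

We reduce from counting the perfect matchings of a bipartite graph, which is #P-hard [23]. Two lemmas are needed.

**Lemma 3.** *Given distinct rationals $z_1,\dots,z_{2N}$ and distinct rationals $y_1,\dots,y_{2N}$, it is #P-hard to compute*

$$
P=\operatorname{per}\left[\frac1{(z_i-z_j)(y_i-y_j)}\right]_{i\le N<j}.
$$

*Proof:* Replace every edge of the given graph by a path of length three. The new graph is bipartite, with sides of size $N$, say, and has the same number of perfect matchings. Its end edges form disjoint stars centered at the original vertices. Its middle edges form a matching.

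Give each star its own integer label, and let $\alpha_i$ be the label of the star containing vertex $i$. Give each middle edge and each original vertex its own integer label, and let $\alpha_i'$ be the resulting label of $i$. Two vertices on opposite sides share exactly one label if they are adjacent, and none otherwise.

Put $z_i=\alpha_i+\delta\mu_i$ and $y_i=\alpha_i'+\delta\mu_i'$, with the perturbations chosen as follows.

- At an original vertex $o$, take $\mu_o=\mu_o'=0$.
- At a leaf $l$ of the star centered at $o$, take $\mu_l=1/(\alpha_l'-\alpha_o')$.
- On a middle edge $\{l,l'\}$, take $\mu_l'=1/(\alpha_l-\alpha_{l'})$ and $\mu_{l'}'=0$.

For $0<\delta\le1/4$, the $z_i$ are distinct and so are the $y_i$. Each number $\delta/((z_i-z_j)(y_i-y_j))$, $i\le N<j$, is within $4\delta$ of the corresponding adjacency entry. With $\delta=1/(20N\cdot N!)$, rounding $\delta^NP$ gives the number of perfect matchings. ∎

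**Lemma 4.** *Given rational pairs $(z_i,y_i)$, $i\le k$, and an integer $D$ in unary, one can construct in polynomial time polynomials $w,\tilde w$ such that, for $\zeta\sim\mathcal{CN}(0,1)$,*

$$
\mathbb E\big\{w(\zeta)\tilde w(\bar\zeta)\,\zeta^\mu\bar\zeta^\nu\big\}=\sum_{i=1}^kz_i^\mu y_i^\nu,\qquad 0\le\mu,\nu\le D .
$$

*Proof:* For $|d|\le D$ and $0\le l\le D$, let the $\kappa_{dl}$ enumerate the first $(2D+1)(D+1)$ positive multiples of $2D+1$. Put

$$
w(\zeta)=\sum_{d,l}c_{dl}\frac{\zeta^{\kappa_{dl}+d}}{\kappa_{dl}!},\qquad \tilde w(\bar\zeta)=\sum_{d,l}\bar\zeta^{\kappa_{dl}}.
$$

Because of the spacing of the exponents, the expectation equals $\sum_lc_{dl}(\kappa_{dl}+1)_\nu$ with $d=\nu-\mu$. For each $d$, the matrix $[(\kappa_{dl}+1)_\nu]_{\nu,l=0}^D$ is invertible, since $(\kappa+1)_\nu$ is monic of degree $\nu$ in $\kappa$. The $c_{dl}$ are therefore found by solving linear systems. ∎

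*Proof of Theorem 3:* Steps 1–3 show that $\Phi(k)$ is hard in case (a), and Step 4 does so in case (b). Step 5 passes to the CF, and Step 6 proves (c).

*Step 1: Duality.* Let $Q$ be $k\times k$ standard Gaussian. For arbitrary complex matrices of compatible sizes, define

$$
J_k(A,B,M,M')=\mathbb E\det\begin{pmatrix}I+A\otimes Q&M\otimes I_k\\-M'\otimes I_k&I+B\otimes Q^\dagger\end{pmatrix}.
$$

For the channel (4), $\Phi(k)=J_k(A,B,M,M^\dagger)$. This is a duality of the type in [17], [18]. To prove it, write $e^{kC}$ as the Berezin integral of

$$
\exp\sum_{c=1}^k\big(\bar\xi_c\xi_c+\bar\chi_c\chi_c+\bar\xi_cH\chi_c-\bar\chi_cH^\dagger\xi_c\big)
$$

over anticommuting vectors. Averaging over $G$ replaces $H$ by $M$ and produces the factor

$$
\exp\sum_{c,d}(\bar\xi_cA\xi_d)(\bar\chi_dB\chi_c)=\mathbb E\exp\sum_{c,d}\big(Q_{cd}\,\bar\xi_cA\xi_d+\overline{Q_{cd}}\,\bar\chi_dB\chi_c\big).
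$$

Performing the Berezin integral gives $J_k$.

*Step 2: Complex parameters.* Given a pair $(X,X')$, with $X'$ of the same shape as $X^\dagger$, put

$$
X(\theta)=\tfrac12(X+X'^\dagger)+\tfrac{\theta}{2\jmath}(X-X'^\dagger).
$$

For real $\theta$, both $X(\theta)$ and $X(\theta)^\dagger$ are linear in $\theta$. At $\theta=\jmath$ these linear expressions take the values $X$ and $X'$.

Apply this to $(A,A)$ and $(B,B)$, and add $\lambda(1+\theta^2)I$ with $\lambda$ large enough to make both matrices positive definite for real $\theta$. If $M=\mathbf u\mathbf v$ and $M'=\mathbf v'\mathbf u'$ are products of a column and a row, apply it also to $(\mathbf u,\mathbf u')$ and $(\mathbf v,\mathbf v')$.

For real $\theta$ we obtain a channel of type (a), whose $\Phi(k)$ is a polynomial in $\theta$ of degree at most $2k(n+m)$. Interpolating and setting $\theta=\jmath$ computes $J_k(A,B,\mathbf u\mathbf v,\mathbf v'\mathbf u')$ for arbitrary complex data. By a Schur complement, this number equals

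$$
\mathbb E\det\big(p(Q)q(Q^\dagger)+p_1(Q)q_1(Q^\dagger)\big), \tag{21}
$$

where

$$
p(x)=\det(I+xA),\quad p_1(x)=\mathbf u'\operatorname{adj}(I+xA)\mathbf u,\quad
q(y)=\det(I+yB),\quad q_1(y)=\mathbf v\operatorname{adj}(I+yB)\mathbf v'.
$$

Companion matrices realize any $p$ with $p(0)=1$ and $\deg p\le n$, with $\operatorname{adj}(I+xA)\mathbf u=(1,x,\dots,x^{n-1})^T$. Then $\mathbf u'$ realizes any $p_1$ of degree less than $n$. The same holds for $q,q_1$. Scaling allows any nonzero $p(0)$ and $q(0)$, and interpolation in a constant added to $p$ and $q$ removes that restriction too. So an oracle for $\Phi(k)$ in case (a) computes (21) for any four polynomials.

*Step 3: Extracting the permanent.* Take an instance of Lemma 3, and set $k=2N$ and $D=k^2$. Choose polynomials $f,g$ of degree less than $k$ with

$$
f(z_i)=-g(y_i)=\begin{cases}1,&i\le N,\\0,&i>N.\end{cases}
$$

For a rational $\epsilon\ne0$, let $f_\epsilon(x)=f(\epsilon x)$, and take $w,\tilde w$ from Lemma 4 for the pairs $(z_i/\epsilon,y_i)$. With $(p,p_1,q,q_1)=(w,wf_\epsilon,\tilde wg,\tilde w)$, expression (21) becomes

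$$
\mathbb E\big\{\det w(Q)\,\det\big(f_\epsilon(Q)+g(Q^\dagger)\big)\,\det\tilde w(Q^\dagger)\big\}.
$$

Apply (3). Apart from the weights $w(\zeta_i)\tilde w(\bar\zeta_i)$, the integrand has degree at most $D$ in each $\zeta_i$ and $\bar\zeta_i$. Lemma 4 therefore replaces each $(\zeta_i,\bar\zeta_i)$ by a sum over the chosen pairs. The Vandermonde factors eliminate every term in which a pair is repeated. Up to the known nonzero factor $\Delta(z/\epsilon)\Delta(y)/(1!\cdots k!)$, we have thus computed

$$
\sum_{\pi\in S_k}\mathbb E_T\det\Big(f(\operatorname{diag}z_\pi+\epsilon T)+g(\operatorname{diag}y_\pi+T^\dagger)\Big). \tag{22}
$$

This is a polynomial in $\epsilon$ of degree at most $k^2$. Interpolation gives its coefficient of $\epsilon^N$.

The terms contributing to that coefficient have degree $N$ in $T$ and, by phase invariance, degree $N$ in $\bar T$. The matrix in (22) has order $2N$ and vanishes at $T=0$, so only the linear parts of its entries contribute. For the identity ordering and $i<j$, these are

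$$
\epsilon T_{ij}\frac{f(z_i)-f(z_j)}{z_i-z_j}\ \text{ in position }(i,j),\qquad
\overline{T_{ij}}\,\frac{g(y_i)-g(y_j)}{y_i-y_j}\ \text{ in position }(j,i),
$$

with zeros on the diagonal.

Only products of $N$ disjoint transpositions survive the expectation. A transposition $(i\,j)$, including its sign, contributes $\epsilon/((z_i-z_j)(y_i-y_j))$ if $i\le N<j$, and zero otherwise. This weight is symmetric in the two points, so every ordering $\pi$ gives the same result. The coefficient of $\epsilon^N$ in (22) is therefore $k!\,P$. All dimensions and bit lengths are polynomial, so Lemma 3 shows that $\Phi(k)$ is #P-hard in case (a).

*Step 4: One-sided correlation.* Apply the interpolation of Step 2 to $(A,A)$ and $(M,M')$, keeping $B=I_m$. An oracle for $\Phi(k)$ in case (b) then computes $J_k(A,I_m,M,M')$ for arbitrary complex $A,M,M'$. For invertible $B$, eliminating the middle block gives

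$$
J_k\Big(A\oplus0_m,\ I_m,\ \begin{pmatrix}M\\I_m\end{pmatrix},\ \big(B^{-1}M'\ \ \ B^{-1}-I_m\big)\Big)=(\det B)^{-k}J_k(A,B,M,M').
$$

So case (a) reduces to case (b).

*Step 5: From the CF to $\Phi(k)$.* Let $\Sigma=H^\dagger H$. Let $c_j(s)$ be the $j$th Taylor coefficient of $\mathbb E\det(I+\eta\Sigma)^s$ at $\eta=0^+$. It is a polynomial in $s$ of degree at most $j$. For integer $\omega$, Wick's formula shows that $c_j(\jmath\omega)$ has rational real and imaginary parts, with a known denominator of polynomial bit length.

For $\eta\ge0$, Leibniz's rule applied to the eigenvalues gives

$$
\big|\partial_\eta^j\det(I+\eta\Sigma)^{\jmath\omega}\big|\le(m|\omega|)_j\,(\operatorname{tr}\Sigma)^j .
$$

The mean of the right side is at most exponential in a polynomial of $j$ and the input size. This bounds both the Taylor coefficients and the remainder.

Choose $\eta=4^{-e}$, with $e$ a sufficiently large polynomial in the input size. The scaled channel has parameters $(2^{-e}M,\eta A,B)$ and stays in the same class. One evaluation of its CF to polynomially many bits determines $c_0(\jmath\omega),\dots,c_{km}(\jmath\omega)$ by successive rounding. Doing this for $\omega=0,\dots,km$ and interpolating in $s$ gives $\Phi(k)=\sum_{j\le km}c_j(k)$. This proves (a) and (b).

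*Step 6: General covariance.* We have $|\partial_\eta^j\ln\det(I+\eta\Sigma)|\le(j-1)!\operatorname{tr}\Sigma^j$ for $j\ge1$. The rounding argument of Step 5 therefore recovers $\mathbb E\operatorname{tr}\Sigma^N$ from an oracle for (c).

Let $\Gamma$ be an $N\times N$ zero–one matrix, $N\ge2$. Let $\xi$ be a standard Gaussian vector, and put $\chi=\Gamma\xi$. Take $H_{ii}=\xi_i$ and $H_{i,i+1}=\chi_i$, with indices modulo $N$, and let all other entries vanish.

Then $\operatorname{tr}\Sigma^N$ is a sum over closed walks of length $2N$ on a cycle with $2N$ edges. The walks that wind around the cycle contribute $2N\operatorname{Re}\prod_i\bar\xi_i\chi_i$. Every other walk uses each edge an even number of times. Reversing the sign of the single entry $\chi_1$ thus lowers $\mathbb E\operatorname{tr}\Sigma^N$ by

$$
4N\operatorname{Re}\,\mathbb E\prod_i\bar\xi_i\chi_i=4N\operatorname{per}\Gamma .
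$$

This proves (c). ∎
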